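# Heisenberg-limited spin squeezing in a spin-orbit coupled Tonks-Girardeau gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spin squeezing in a spin-1/2 Bose gas on a ring with spin-orbit coupling (SOC) and a spin-independent contact interaction. For a weakly interacting condensate, Chen, Zhang and Pu obtained one-axis twisting, with $\xi^2\sim N^{-2/3}$, from a two-mode approximation. We show that in the hard-core limit the twisting term is exact, and that its strength $\chi=4E_r/N$ is set by the recoil energy. We then prove, for the full many-body Hamiltonian at fixed density, that weak uniform pulses reach the Heisenberg scaling $\xi^2=O(1/N)$ in a time $N^{1+\epsilon}/E_F$, for any $\epsilon>0$. This is nearly the time that sound needs to cross the sample. By comparison, gap-protected squeezing with short-range interactions in one dimension is predicted to need a time $N^2\ln N$. The result is asymptotic in $N$ and assumes infinite repulsion and the motional ground state.

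## I. Introduction

Spin squeezing improves the phase sensitivity of $N$ atoms by correlating their projection noise [1,2]. One-axis twisting (OAT) lowers the squeezing parameter to $\xi^2\sim N^{-2/3}$. Two-axis countertwisting (TACT) lowers it to $\xi^2\sim N^{-1}$, the Heisenberg scaling. Both models couple all pairs of spins equally, whereas real collisions are local and often almost independent of spin.

Chen, Zhang and Pu showed that SOC turns spin-independent collisions in a condensate into OAT [3]. They projected onto the two minima of the dressed band and supported the result with truncated Wigner simulations. This description is restricted to small samples. The two dressed states are immiscible for spin-independent interactions [4], so nonuniform spin modes remain stable only if the twisting rate is below about $1/mL^2$, where $L$ is the length. Spatial modes also limit squeezing in ordinary condensates [5]. Recent proposals reach Heisenberg scaling in higher-spin condensates, but within few-mode or single-mode models [6,7].

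In extended systems, the usual remedy is to protect the collective spin by an exchange gap [8–12]. For short-range interactions, spin-wave theory and semiclassical simulations give Heisenberg scaling after a time $L^2\ln N$ [10]. The authors of Ref. [10] ask whether such times can be reduced to the light-cone scale. A time linear in $N$ is known for OAT if the atoms are pinned in a lattice and one spin component is carried past all the other atoms [13].

In this work we take the Hamiltonian of Ref. [3] to infinite repulsion. Atoms that cannot pass each other must share a spin-dependent recoil, so the whole gas moves with a momentum proportional to the collective spin. The kinetic energy of this motion is an exact OAT term. It is protected by the phonon gap, of order $1/L$, rather than by a magnon gap of order $1/L^2$. From this we derive Heisenberg scaling in nearly linear time, with no lattice and no truncation of modes.

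Several ingredients are known. Twisting through a center-of-mass mode is the principle of ion-trap gates [14], and the analogy between SOC gases and the Dicke model is examined in Refs. [15,16]. The freezing of the spin order at infinite repulsion, and its consequences for flux and SOC, appear in Refs. [17,18]. Pulse sequences that convert OAT into TACT were proposed in Refs. [19,20]. To our knowledge, the use of hard-core recoil for squeezing and the many-body theorem below are new.

Section II derives the exact twisting term and states the results. Section III proves them and discusses finite interactions. Section IV concludes.

## II. Hamiltonian and the Exact Twisting Model

### A. Full Hamiltonian

Consider $N$ spin-1/2 bosons on a periodic interval of length $L$, with ($\hbar=1$)

$$
H=\sum_{j}\Big[\frac{p_j^2}{2m}-\frac{k_rp_j\sigma_j^z}{m}+\frac{\Omega}{2}\sigma_j^x+\frac{\Delta}{2}\sigma_j^z\Big]+g\sum_{i<j}\delta(x_i-x_j). \tag{1}
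$$

This is the homogeneous, SU(2)-symmetric case of Ref. [3]. We take $g=\infty$, so that wave functions vanish when two atoms meet. The density $n=N/L$ is fixed, and we write $E_F=\pi^2n^2/2m$ and $E_r=k_r^2/2m$.

The SOC strength $k_r$, the coupling $\Omega$ and the detuning $\Delta$ may depend on time. Tunable SOC has been realized with modulated Raman beams and with modulated field gradients [21,22]. At $k_r=0$, the terms in $\Omega$ and $\Delta$ commute with the rest of $H$. They then generate exact rotations of the collective spin $\mathbf F=\frac12\sum_j\boldsymbol\sigma_j$.

The initial state is $\Psi_0\otimes|{\rm CSS}\rangle$, where $|{\rm CSS}\rangle$ has all spins along $+x$. The motional state is Girardeau's ground state [23],

$$
\Psi_0\propto\prod_{i<j}\Big|\sin\frac{\pi(x_j-x_i)}{L}\Big| . \tag{2}
$$

We measure squeezing by the Wineland parameter [2]

$$
\xi^2=\frac{N\,\Delta F_z^2}{\langle F_x\rangle^2}. \tag{3}
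$$

It is never smaller than the parameter used in Ref. [3], and every state obeys $\xi^2\ge 1/N$.

### B. Exact Twisting Model

Label the atoms by their order, $x_1<\dots<x_N<x_1+L$, so that $\boldsymbol\sigma_j$ acts on the $j$th atom in line. Write

$$
x_j=X+\frac1n\Big(j-\frac{N+1}{2}\Big)+u_j,\qquad \sum_ju_j=0 . \tag{4}
$$

The displacement vector $u$ ranges over a bounded simplex $\Lambda$. The total momentum $P=-i\partial_X$ is conserved and vanishes initially. A state is therefore a function of $u$, with values in $(\mathbb C^2)^{\otimes N}$, that vanishes on $\partial\Lambda$. Periodicity adds only invariance under a joint cyclic shift of the $u_j$ and the spins. The dynamics preserves this invariance, so we need not impose it.

Define the bounded vector operator

$$
\mathbf W=\sum_j u_j\boldsymbol\sigma_j . \tag{5}
$$

Split the vector with entries $p_j-k_r\sigma_j^z$ into its parts parallel and orthogonal to $(1,\dots,1)$. This gives

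$$
\sum_j(p_j-k_r\sigma_j^z)^2=\frac{(P-2k_rF_z)^2}{N}+\big(-i\nabla_u-k_r\nabla_uW_z\big)^2 .
$$

The last term contains a pure gauge. Removing it does not affect the Dirichlet condition, and this is where impenetrability is used. For $\Omega=\Delta=0$ we obtain, without approximation,

$$
H=e^{ik_rW_z}\big(H_{\rm rel}+\chi F_z^2\big)e^{-ik_rW_z}-NE_r,\qquad \chi=\frac{4E_r}{N}. \tag{6}
$$

Here $H_{\rm rel}=-\nabla_u^2/2m$ is independent of spin. It has ground state $\Psi_0$ and ground energy $E_0$.

If $k_r$ depends on time, the state in the gauge-transformed frame evolves, up to a scalar, under

$$
H_{\rm rel}+\chi(t)F_z^2+\dot k_r(t)\,W_z . \tag{7}
$$

The two frames coincide whenever $k_r=0$. The OAT term commutes with the other two terms, so all imperfections come from the force $\dot k_rW_z$.

We will use the notation

$$
\omega_0=\frac{2E_F}{N},\qquad h=\frac{H_{\rm rel}-E_0}{\omega_0},\qquad \Pi=|\Psi_0\rangle\langle\Psi_0|,\qquad R=h^{-1}(1-\Pi). \tag{8}
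$$

The time $\pi/\omega_0$ equals $L$ divided by the sound speed $\pi n/m$. We also write the total spin as $N/2-M$, so that $M$ counts defects relative to the symmetric manifold.

### C. Dynamical Generation of Spin Squeezing

Fix a smooth real envelope $f$, compactly supported in $(0,1)$, with $\int f^2=1$. An SOC pulse of duration $\tau$ is defined by $\Omega=\Delta=0$ and

$$
k_r(t)=\bar k f(t/\tau),\qquad \theta=\frac{2\bar k^2\tau}{m},\qquad \eta=\frac1{\omega_0\tau}. \tag{9}
$$

Thus $\int\chi\,dt=\theta/N$, and $\eta$ is the adiabatic parameter. Below, $C$ and $O(\cdot)$ involve constants that may depend on fixed parameters but not on $N$.

*Case 1: a single pulse.* The gas returns to its motional ground state, and the spin is twisted.

**Proposition.** Fix integers $q\ge1$ and $M_0\ge0$. Suppose that $\eta\le1$ and $\lambda^2\equiv\theta\eta\ln N\le1$. Up to a scalar phase, the pulse propagator $U$ acts on every spin state $\psi$ with $M\le M_0$ as

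$$
U(\Psi_0\otimes\psi)=\Psi_0\otimes e^{-i\theta F_z^2/N}(1+\mathcal E)\psi+O(\eta^q)\|\psi\| . \tag{10}
$$

The operator $\mathcal E$ changes $M$ by at most $2q$, and $\|\mathcal E\psi\|\le C\eta\lambda^2\|\psi\|$.

*Case 2: a pulse sequence.* Rotations before and after a pulse turn its axis from $z$ to any direction $\mathbf e$. Our target is

$$
H_T=\frac{F_yF_z+F_zF_y}{N}.
$$

**Theorem.** Fix $0<\epsilon\le1$ and $c_0\ge2$. For all sufficiently large $N$, and every $s$ with $|s-\frac12\ln N|\le c_0$, there is a sequence of SOC pulses and rotations with the following properties.

1. It lasts at most $N^{1+\epsilon}/E_F$.
2. The controls obey $E_r,|\Omega|,|\Delta|\le E_F/N$ throughout.
3. Up to a phase, the final state $\Psi$ under Eq. (1) satisfies

$$
\Big\|(1+|F_z|)\Big(\Psi-\Psi_0\otimes e^{-isH_T}|{\rm CSS}\rangle\Big)\Big\|\le N^{-\epsilon/2}. \tag{11}
$$

For $s=\frac12\ln(N/12)$, the final state has $\xi^2\le170/N$.

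The constant 170 comes from a crude bound on ideal TACT. Equation (11) shows that $\Delta F_z^2$ and $\langle F_x\rangle/N$ differ from their ideal values by $o(1)$. The gas therefore also inherits the ideal optimum, which is numerically $\xi^2\approx3.9/N$ [10,11].

## III. Many-Body Analysis and Results

### A. Rigidity of the Gas

We first show that $\mathbf W$ is small on states of low energy with few defects.

**Lemma 1.** One has $h\ge1-\Pi$, $\Pi u_j\Pi=0$, and

$$
|u|^2\le\frac{5+\ln N}{2m\omega_0}\,(1+h). \tag{12}
$$

*Proof.* The state $\Psi_0$ is invariant under cyclic shifts of $u$. Hence all $\langle u_j\rangle_0$ are equal, and they vanish because they sum to zero.

Put $\kappa=2m\omega_0=2\pi^2N/L^2$. For a direction $v$ with $\sum_j v_j=0$, the second derivative of $-\ln\Psi_0^2$ is

$$
\frac{2\pi^2}{L^2}\sum_{i<j}\frac{(v_i-v_j)^2}{\sin^2[\pi(x_j-x_i)/L]}\ge\kappa|v|^2 .
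$$

We use two standard facts about a probability measure $\varrho$ on a convex domain whose negative log-density has Hessian at least $\kappa$ [24,25]. The first is the Poincaré inequality, ${\rm Var}_\varrho\,\varphi\le\kappa^{-1}\|\nabla\varphi\|_\varrho^2$. The second follows from the logarithmic Sobolev and Talagrand inequalities: for normalized $\varphi$, the quadratic Wasserstein distance between $|\varphi|^2\varrho$ and $\varrho$ is at most $2\kappa^{-1}\|\nabla\varphi\|_\varrho$.

Take $\varrho=\Psi_0^2\,du$. In the state $\varphi\Psi_0$ one has $\langle h\rangle=\kappa^{-1}\|\nabla\varphi\|_\varrho^2$. The first fact gives $h\ge1-\Pi$. The second, with the triangle inequality, gives

$$
\langle|u|^2\rangle^{1/2}\le\langle|u|^2\rangle_0^{1/2}+2\sqrt{\langle h\rangle/\kappa}.
$$

It remains to bound $\langle|u|^2\rangle_0$. Let $\rho_\ell=\sum_je^{2\pi i\ell x_j/L}$ and $B_2(y)=y^2-y+\frac16$. The Fourier series of $B_2$ yields

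$$
\sum_{\ell\ge1}\frac{|\rho_\ell|^2}{\pi^2\ell^2}=\sum_{i,j}B_2\Big(\frac{|x_i-x_j|}{L}\Big)=\frac{2N}{L^2}|u|^2+\frac16 . \tag{13}
$$

For the last equality, note that the middle expression is a quadratic polynomial on $\Lambda$. Its linear part vanishes by cyclic symmetry. Its constant part is read off from the left side at $u=0$.

The free-fermion structure factor is $\langle|\rho_\ell|^2\rangle_0=\min(\ell,N)$. Equation (13) then gives $\langle|u|^2\rangle_0\le(1+\ln N)/\kappa$, and Eq. (12) follows by the Cauchy-Schwarz inequality. ∎

**Lemma 2.** Each component of $\mathbf W$ changes $M$ by at most one, and

$$
\mathbf W^2\le(8M+2)|u|^2 . \tag{14}
$$

*Proof.* The first statement holds for any vector operator. For the second, fix $u$. Since $\mathbf W^2$ is rotation invariant, it suffices to test it on normalized highest-weight states $\psi$. These have exactly $M$ spins down. With $W_\pm=W_x\pm iW_y$,

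$$
\mathbf W^2=W_z^2+W_-W_++2\sum_ju_j^2\sigma_j^z .
$$

Because $\sum_ju_j=0$, the operator $W_z$ equals $-2$ times the sum of $u_j$ over the down spins. Thus $\|W_z\psi\|^2\le4M|u|^2$. The operator $W_+$ acts only on down spins, so Cauchy-Schwarz also gives $\|W_+\psi\|^2\le4M|u|^2$. ∎

Let $\mathcal O$ denote $\Pi$ or a positive integer power of $R$. Then $\|(1+h)^{1/2}\mathcal O\|\le\sqrt2$. Since $\bar k^2/2m\omega_0=\theta\eta/4$, the two lemmas give

$$
\|\bar k\,W_a\mathcal O\phi\|\le C\lambda\|\phi\|,\qquad a=x,y,z, \tag{15}
$$

for states $\phi$ with $M$ below any fixed bound.

### B. A Single Pulse

*Proof of the Proposition.* Remove the commuting OAT term from Eq. (7) and set $y=t/\tau$. The remaining equation is

$$
i\partial_y\phi=(h/\eta+V)\phi,\qquad V=\bar kf'(y)W_z .
$$

We use the standard adiabatic expansion [26]. Set $\phi_0=\Psi_0\otimes\psi$ and, for $l\geq1$, $\phi_l=\phi_l^\perp+\phi_l^\parallel$ with

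$$
\phi_l^\perp=\eta R\,(i\partial_y-V)\phi_{l-1},\qquad \phi_l^\parallel(y)=-i\int_0^y\Pi V\phi_l^\perp\,dy' . \tag{16}
$$

Lemma 1 gives $\Pi V\Pi=0$, so $\Pi(i\partial_y-V)\phi_l=0$. Hence $(i\partial_y-V)\phi_l=h\phi_{l+1}/\eta$. The sum $\sum_{l=0}^q\phi_l$ therefore solves the equation up to the residual $(i\partial_y-V)\phi_q$.

By induction, $\phi_l$ is a finite sum of terms

$$
\eta^l\,\gamma(y)\;\mathcal O_j(\bar kW_z\mathcal O_{j-1})\cdots(\bar kW_z\mathcal O_1)(\bar kW_z\Pi)\,\phi_0,\qquad j\le2l, \tag{17}
$$

where each smooth function $\gamma$ depends only on $f$. By Eq. (15) and $\lambda\le1$, the residual is $O(\eta^q)\|\psi\|$. By unitarity, so is the error of the approximate solution.

Near $y=0$ and $y=1$ the envelope vanishes, and induction shows that every $\phi_l^\perp$ vanishes there. The approximate solution thus starts at $\phi_0$ and ends at

$$
\Psi_0\otimes(1+\mathcal E)\psi\equiv\phi_0+\sum_{l=1}^q\phi_l^\parallel(1).
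$$

Each term of $\mathcal E$ has the form (17) with $l\ge1$ and $2\le j\le2q$. This gives the stated bounds. ∎

### C. Countertwisting and Its Stability

Recoil produces only positive twisting, while high-order product formulas require both signs. We supply the missing sign by repeated averaging, an idea used in concatenated decoupling and inverse-free compiling [27,28].

**Lemma 3.** For each $q$ there are axes $\mathbf e_1,\dots,\mathbf e_r$ and numbers $c_1,\dots,c_r>0$, all independent of $N$, with the following property. For $0<\alpha\le1$, the twists $T_i=\exp[-ic_i\alpha(\mathbf e_i\cdot\mathbf F)^2/N]$ satisfy

$$
\|T_r\cdots T_1-Ze^{-i\alpha H_T}\|\le CN\alpha^{q+1}, \tag{18}
$$

where $Z$ is a unitary function of $\mathbf F^2$.

*Proof.* Work first with formal series in $\beta=\alpha/N$, using only the commutation relations of $\mathbf F$. Rotation-invariant polynomials in $\mathbf F$ are functions of $\mathbf F^2$ and commute with all collective operators.

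Let $Y(\beta)$ be a product of positive twists, with $\ln Y=\sum_l\beta^lG_l$. Suppose that $G_1,\dots,G_{l-1}$ are invariant. The rotational average of $G_l$ lies in the convex hull of its orbit, which spans a finite-dimensional space. By Carathéodory's theorem, this average equals a finite sum $\sum_jb_j^l\,\mathcal R_jG_l\mathcal R_j^\dagger$, with rotations $\mathcal R_j$ and numbers $b_j>0$. The product $\prod_j\mathcal R_jY(b_j\beta)\mathcal R_j^\dagger$ again consists of positive twists, and its logarithm is invariant through order $\beta^l$.

Start from one twist and repeat this step $q$ times. Deleting the first factor leaves a positive product that inverts that factor through order $\beta^q$, up to an invariant factor. Rotating and rescaling gives such an inverse for any twist.

Now $NH_T=(\mathbf e_+\cdot\mathbf F)^2-(\mathbf e_-\cdot\mathbf F)^2$, with $\mathbf e_\pm=(0,1,\pm1)/\sqrt2$. Suzuki's formulas represent $e^{-i\beta NH_T}$ through order $\beta^q$ as a finite product of twists about $\mathbf e_\pm$ with real coefficients [29]. Replace each negative twist by the positive product just constructed. The resulting $Y$ equals $Ze^{-i\beta NH_T}$ through order $\beta^q$, where $\ln Z$ is an invariant anti-Hermitian polynomial in $\beta$.

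To bound the error, note that $i(\partial_\beta Y)Y^\dagger$ is a sum of conjugated quadratic operators. Taylor expand the conjugations one at a time, from the innermost outward, as in Ref. [30]. The remainder is bounded by $C\beta^q$ times the norms of nested commutators of $q+1$ quadratic operators. These commutators have degree at most $q+2$ in $\mathbf F$, so their norms are $O(N^{q+2})$. Integrating over $\beta$ gives Eq. (18). ∎

Since $\|F_z\|=N/2$, a plain norm estimate would require the errors $\mathcal E$ to add up to $O(1/N)$. This would cost a time of order $N^{3/2}$. We avoid that cost with a norm adapted to the squeezed state.

Let $D=N/2-F_x$, and define

$$
\tanh\nu(s)=\tfrac13e^{-2s},\qquad \mu(s)=\max\{\nu(s)-1/N,\,0\},\qquad w(s)=1+\sqrt N e^{-s},
$$

$$
\|\phi\|_s=\|e^{\mu D}\phi\|+w^{-1}\|e^{\mu D}F_z\phi\| . \tag{19}
$$

Note that $e^{\mu}\le\sqrt2$ and $\||{\rm CSS}\rangle\|_0\le2$.

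**Lemma 4.** For every spin state $\psi$, symmetric or not, and $0\le s'\le s\le\frac12\ln N+c_0$,

$$
\|e^{-i(s-s')H_T}\psi\|_s\le C\|\psi\|_{s'} . \tag{20}
$$

At $s=\frac12\ln(N/12)$, with $N\ge12$, the state $e^{-isH_T}|{\rm CSS}\rangle$ has $\langle F_z^2\rangle\le23.8$ and $\langle F_x\rangle\ge0.384N$.

*Proof.* The operator $A=F_y-iF_z$ raises $D$ by one. It obeys

$$
A^\dagger A=\mathbf F^2-F_x^2+F_x\le N(D+1).
$$

Thus $A^2$ has norm at most $N(d+\frac32)$ on the subspace $D=d$. It follows that $(A^2+A^{\dagger2})/2N\le D+1$. Since $-iH_T=(A^2-A^{\dagger2})/2N$, the Hermitian part of $-ie^{\mu D}H_Te^{-\mu D}$ is at most $(D+1)\sinh2\mu$.

Along a solution $\psi(s)$, the commutation relations give

$$
\partial_s(F_z\psi)=-iH_TF_z\psi-\Big(1-\frac{2D}{N}\Big)F_z\psi-\frac iNF_y\psi .
$$

Put $a=\|e^{\mu D}\psi\|$ and $b=\|e^{\mu D}F_z\psi\|$. While $\mu>0$,

$$
\dot\mu=-\sinh(2\mu+2/N)\le-\sinh2\mu-2/N .
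$$

This absorbs all terms proportional to $D$ in the derivatives of $a^2$ and $b^2$. Using also $\|e^{\mu D}F_ye^{-\mu D}\|\le e^\mu N/2\le N$, we find

$$
\dot a\le a\sinh2\mu,\qquad \dot b\le(\sinh2\mu-1)\,b+a .
$$

Since $\int\sinh2\mu\,ds\le\nu(0)=\frac12\ln2$, integration yields

$$
a(s)\le\sqrt2\,a(s'),\qquad b(s)\le\sqrt2\,\big[e^{-(s-s')}b(s')+a(s')\big]. \tag{21}
$$

Together with $w(s)\ge\max\{1,e^{-(s-s')}w(s')\}$, this proves Eq. (20) while $\mu>0$.

The weight $\mu$ reaches zero no earlier than $s=\frac12\ln(N/3)$. Afterwards $a$ is constant, $w$ is bounded, and $\dot b\le b+a/2$. The remaining time is at most $c_0+1$, so Eq. (20) continues to hold.

For the coherent state, $a(0)=1$ and $b(0)\le\sqrt{N/2}$. At $s=\frac12\ln(N/12)$ we have $\mu\ge3/N$, and Eq. (21) gives $b^2\le2(\sqrt6+1)^2<23.8$. Jensen's inequality gives $e^{2\mu\langle D\rangle}\le a^2\le2$, so $\langle D\rangle\le N\ln2/6$. ∎

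### D. Results

*Proof of the Theorem.* Choose

$$
\eta=N^{-\epsilon/3},\qquad q=\lceil12/\epsilon\rceil,\qquad B=\lceil s/\eta\rceil,\qquad \alpha=s/B\le\eta .
$$

Then $\eta^q\le N^{-4}$. One block consists of the $r$ pulses of Lemma 3, with angles $\theta_i=c_i\alpha$ and common duration $\tau=1/(\eta\omega_0)$. We repeat the block $B$ times. Each pulse has $\lambda^2\le C\alpha\eta\ln N$, so the Proposition applies for large $N$.

*Resources.* Each change of axis needs at most three rotations about $x$ and $z$, and we give each rotation the duration $\tau$. The total time is at most

$$
CB\tau\le CN^{1+2\epsilon/3}\ln N/E_F .
$$

All of $E_r$, $|\Omega|$ and $|\Delta|$ are at most $C/\tau=O(\eta E_F/N)$. This proves statements 1 and 2 for large $N$.

*Errors in the adapted norm.* For an operator, let $\|\cdot\|_s$ denote the norm induced by Eq. (19). Let $\mathbf S$ be either $\mathbf F$, or $\bar k\mathbf W\mathcal O$ restricted to bounded $M$. Both are vector operators. Hence $e^{\mu D}S_ae^{-\mu D}$ and $[F_z,S_a]$ are linear combinations of the components of $\mathbf S$, with bounded coefficients. Since $w\ge1$,

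$$
\|S_a\|_s\le C\max_{a'}\|S_{a'}\| .
$$

We need the same bound after conjugation by a partial block $Y_i=T_i\cdots T_1$. A twist leaves $\mathbf e_i\cdot\mathbf S$ unchanged. On the raising and lowering components about its axis, it acts as

$$
T_i^\dagger S_\pm T_i=S_\pm\exp\big[i\theta_i(1\pm2\,\mathbf e_i\cdot\mathbf F)/N\big].
$$

Conjugate this identity by $Y_{i-1}$. If $\|Y_{i-1}^\dagger F_aY_{i-1}\|_s\le CN$ for each $a$, the conjugated exponential has bounded norm. Induction over the $r$ pulses therefore gives

$$
\|Y_i^\dagger F_aY_i\|_s\le CN,\qquad \|Y_i^\dagger\,\bar kW_a\mathcal O\,Y_i\|_s\le C\lambda .
$$

Let $\mathcal E_i$ be the error operator of pulse $i$. By Eq. (17), $\mathcal E_i'=Y_{i-1}^\dagger\mathcal E_iY_{i-1}$ obeys $\|\mathcal E_i'\|_s\le C\alpha\eta^2\ln N$ on states with bounded $M$.

*One block.* Write $1+\mathcal K=(1+\mathcal E_r')\cdots(1+\mathcal E_1')$. By Eqs. (10) and (18), the block propagator $\mathcal U$ satisfies

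$$
\mathcal U(\Psi_0\otimes\psi)=\Psi_0\otimes Ze^{-i\alpha H_T}(1+\mathcal K)\psi+O(N^{-3})\|\psi\| \tag{22}
$$

for bounded $M$, up to a scalar phase. The operator $\mathcal K$ raises $M$ by at most $2qr$. Its adapted norm is at most $C\alpha\eta^2\ln N$, uniformly in $s$.

*All blocks.* Expand $[Ze^{-i\alpha H_T}(1+\mathcal K)]^j|{\rm CSS}\rangle$ for $j\le B$. Let $\psi_j^{(l)}$ be the sum of the terms with exactly $l$ factors $\mathcal K$. We use only $l\le q$, so $M$ stays below a bound independent of $N$.

There are at most $B^l$ such terms. In each, the factors $\mathcal K$ are separated by $l+1$ stretches of TACT and by powers of $Z$. The operator $Z$ commutes with $H_T$ and preserves the adapted norm. Applying Lemma 4 once per stretch gives

$$
\|\psi_j^{(l)}\|_{j\alpha}\le C\big(B\alpha\eta^2\ln N\big)^l\le C\zeta^l,\qquad \zeta=\eta^2\ln^2N . \tag{23}
$$

Set $\Phi_j=\sum_{l=0}^q\psi_j^{(l)}$. Equation (22) shows that

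$$
\mathcal U(\Psi_0\otimes\Phi_j)-\Psi_0\otimes\Phi_{j+1}=\Psi_0\otimes Ze^{-i\alpha H_T}\mathcal K\psi_j^{(q)}+O(N^{-3}).
$$

For large $N$ we have $\zeta\le\eta$, so the first term on the right is $O(N^{-4})$. Since $\mathcal U$ is unitary and $B\le N$, summing over the blocks gives

$$
\|\Psi-\Psi_0\otimes\Phi_B\|=O(N^{-2}).
$$

This contributes $O(1/N)$ to the left side of Eq. (11).

Finally, $\psi_B^{(0)}$ is the ideal TACT state up to a phase. By Eq. (23), $\|\Phi_B-\psi_B^{(0)}\|_s\le C\zeta$. At the final time $w(s)\le1+e^{c_0}$, so this difference contributes $O(\zeta)$ to Eq. (11). As $\zeta=N^{-2\epsilon/3}\ln^2N$, Eq. (11) holds for large $N$.

At $s=\frac12\ln(N/12)$, Lemma 4 and Eq. (11) give

$$
N\xi^2\le\frac{23.8}{0.384^2}+o(1)<170 . \qquad ∎
$$

### E. Discussion

Recoil twisting is present at every repulsion, and the hard-core value is its maximum. To see this, take finite $g>0$ and $\Omega=\Delta=0$, and treat $k_r$ to second order at fixed $N$. The unperturbed Hamiltonian $H_g$ has a nondegenerate motional ground state $\Psi_g$, with energy $E_g$. Permutation symmetry and $P\Psi_g=0$ imply

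$$
\langle p_i\Psi_g|(H_g-E_g)^{-1}|p_j\Psi_g\rangle=\Gamma\,(\delta_{ij}-1/N).
$$

The ground multiplet is therefore shifted by $-(k_r/m)^2\,\Gamma\,(N-4F_z^2/N)$. This is OAT with

$$
\chi=\frac{2\Gamma}{m}\,\frac{4E_r}{N},\qquad 0<\frac{2\Gamma}{m}\le1 . \tag{24}
$$

The lower bound holds because $\Psi_g$ is not constant. For the upper bound, replace $p_j$ by $p_j-v_j$ with $\sum_jv_j=0$. The ground energy changes by $|v|^2(1/2m-\Gamma/m^2)$ at second order, and the diamagnetic inequality forbids a decrease. Physically, $\Gamma$ describes spin drag, which also raises the magnon mass [31].

For each fixed large $N$, the bound $\xi^2\le170/N$ persists at all sufficiently large finite $g$. Indeed, the pulses can be approximated by step functions. At constant controls, the propagators then converge strongly as $g\to\infty$, by monotone convergence of quadratic forms [32]. We have not determined how fast $g$ must grow with $N$, and the theorem does not cover the weakly interacting condensate of Ref. [3].

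The theorem also assumes the motional ground state and no atom loss. We have not optimized the number $r$ of pulses per block, which grows rapidly as $\epsilon$ decreases. Nor do we claim a lower bound on the time in the continuum: the sound-crossing time serves only as a benchmark.

Detection requires no momentum resolution. The sequence ends with the SOC off, and $F_z$ is half the population difference of the two bare spin states.

## IV. Conclusion

In an impenetrable spin-1/2 Bose gas, SOC generates an exact OAT term of strength $4E_r/N$. Slow pulses of this coupling reproduce TACT accurately enough to give $\xi^2=O(1/N)$ at fixed density, in a time $N^{1+\epsilon}/E_F$. For the Hamiltonian of Ref. [3], taken at infinite repulsion, this gives the optimal exponent $1$ in place of $2/3$, and an error bound for the full many-body dynamics in place of a two-mode approximation.

The proof uses the gas only through the conservation of the spin order, the phonon gap and the rigidity bound (12). It should therefore extend to other single-file systems with these properties. The main open question is how much of the speedup survives at fixed finite repulsion.
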